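# Convergence of Stochastic Approximation Monte Carlo on large Ising lattices: Exact error curve and optimal runtime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the estimator for the density of states (DOS) evolves in Stochastic Approximation Monte Carlo (SAMC) and Wang-Landau simulations of the two-dimensional Ising model with a large number $V$ of spins. The refinement parameter is assumed to be small, but it may vanish arbitrarily slowly with $V$. We prove that the estimated entropy per spin converges to Onsager's entropy, cut off at a height which depends only on the accumulated refinement. The deviation from the exact solution therefore follows one explicit curve. This gives the runtime as a function of the onset $t_0$ of the $1/t$-refinement, including the leading constant. Any fixed accuracy can be reached with $O(V^2)$ attempted spin flips, which is optimal. No assumption on mixing times is made, and the energy range includes the critical point.

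## 1. Introduction

The Wang-Landau algorithm [1], its $1/t$-modification ($1/t$-WL) [2] and SAMC [3] estimate the logarithm of the DOS by adding a refinement parameter $F_t$ at the energy visited in step $t$. Schneider, Mueller and Janke [4] compared them for the Ising model. They found numerically that SAMC, which uses $F_t=\min(1,t_0/t)$, depends strongly on $t_0$, and that the customary choice of $t_0$ fails on the $128\times128$ lattice. The $1/t$-WL algorithm, in contrast, found a suitable onset by itself.

Part of this behavior is understood. Zhou and Bhatt [5] observed that the histogram spreads from the most degenerate energies, and estimated the length of the transient from the area under the entropy. A similar picture of filling a landscape underlies metadynamics [6]. Pommerenck et al. [7] noted that $\sum_tF_t$ must reach this area, which bounds the runtime of SAMC from below.

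Published upper bounds are of a different kind. Convergence theorems [3,8] and the $t^{-1/2}$ rate [8,9] concern a fixed system and give no useful dependence on its size. Exit times are known for a three-state model [10]. Explicit rates have been obtained for mean-field idealizations of adaptive biasing [11,12].

Here we show that, for small refinement parameters, the area bound is attained by the actual single-spin-flip simulation, and we compute the whole transient. The difficulty is that the spins are driven by rough, constantly changing weights, so their equilibrium has to be proved.

Section 2 collects the required properties of the Ising model, and Section 3 states the main theorem. Sections 4 to 6 treat the walk in energy, the roughness of the estimator and the relaxation of the spins. Section 7 completes the proof and derives the runtimes. We conclude in Section 8.

## 2. The Ising model

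Consider the $L\times L$ torus with $L$ even, $V=L^2$, unit coupling and no field. The *level* of a configuration $x$ is $k(x)=(E(x)+2V)/4$, half the number of broken bonds. As in Ref. [4] we keep only $E\le0$, that is, the $N_E=V/2$ levels $0,2,3,\dots,V/2$. The DOS is denoted by $g(k)$.

Flipping spin $i$ gives a configuration $x^i$ and changes the level by some $j\in\{0,\pm1,\pm2\}$, the *type* of the site. Let $n_j(x)$ be the fraction of sites of type $j$. Two levels are *neighbors*, $k\sim k'$, if $|k-k'|\in\{1,2\}$.

### 2.1. Equilibrium properties

We use three classical results.

1. The pressure $P(b)=\lim V^{-1}\ln\sum_xe^{-bk(x)}$, where $b=4\beta$, is independent of boundary conditions, strictly convex and continuously differentiable [13,14]. Hence the entropy
$$s(u)=\min_b\,[P(b)+bu]$$
is strictly concave and continuously differentiable on $(0,\frac12]$. It increases from $s(0)=0$ to $s(\frac12)=\ln2$.
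2. A translation-invariant measure with mean level $u$ per site has entropy density at most $s(u)$. Equality holds only for Gibbs measures at $b=s'(u)$ [14].
3. Every translation-invariant Gibbs measure is a mixture of the plus and minus states [15].

Types are invariant under spin reversal. All translation-invariant Gibbs measures at $b=s'(u)$ therefore give type $j$ the same probability $\nu_j(u)>0$. It is continuous in $u$, since limits of Gibbs measures are Gibbs, and
$$\nu_{-j}(u)=e^{-js'(u)}\nu_j(u).\tag{1}$$

We also need the equivalence of ensembles for single levels,
$$V^{-1}\ln g(k)\to s(u)\qquad\text{if }k/V\to u\in(0,\tfrac12].\tag{2}$$
The upper bound follows from $g(k)\le e^{bk}\sum_xe^{-bk(x)}$. For the lower bound fix a small $\eta>0$. Since $P$ is differentiable, at least $e^{Vs(u-\eta)-o(V)}$ configurations have level $(u-\eta)V+o(V)$. In each, choose a strip of $\lceil3\eta L\rceil$ rows with at most its share of broken bonds and set it to $+1$. The level now falls short of $k$ by between $\eta V$ and $2.5\eta V$, up to $o(V)$. Isolated minus spins in the strip ($+2$ each) and at most one minus pair ($+3$) make up the difference exactly. Each result has at most $L2^{3\eta V+L}$ preimages, and $\eta\to0$ gives (2).

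### 2.2. The entropy of a single configuration

Fix $u_0\in(0,\frac12)$ and the window $W=\{k_{\min},\dots,V/2\}$, where $k_{\min}=\lceil u_0V\rceil$. All constants may depend on $u_0$, and $V$ is always large.

Let $\ell=\lfloor(\ln V)^{1/3}\rfloor$, so that $2^{\ell^2}=V^{o(1)}$. Place $M=\lfloor L/\ell\rfloor^2$ disjoint $\ell\times\ell$ blocks on the torus. Let $M_\xi$ count the blocks showing the pattern $\xi$, and put $\lambda(\xi)=M_\xi/M$. With $H$ denoting Shannon entropy, define
$$\Psi(x)=\ln\frac{M!}{\prod_\xi M_\xi!}=MH(\lambda)+o(V),\qquad d(x)=Vs(k(x)/V)-\Psi(x).$$
The *deficit* $d$ measures the distance from local equilibrium. The symbol $\sum^{(j)}$ stands for $\ell^{-2}$ times the sum over all pairs $(\xi,i)$ in which $i$ is an interior site of the block and has type $j$ in $\xi$.

**Lemma 1.** The following holds for configurations with level in $W$.

(a) $d\ge-o(V)$. For every $\omega>0$ there is $\theta>0$ such that $d(x)\le\theta V$ implies $|n_j(x)-\nu_j(k(x)/V)|\le\omega$ for all $j$.

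(b) Suppose that along a sequence of configurations, for some fixed $b$,
$$\sum_j\sum\nolimits^{(j)}\Big(\sqrt{\lambda(\xi)}-e^{bj/2}\sqrt{\lambda(\xi^i)}\Big)^2\to0.\tag{3}$$
Then $d=o(V)$ along this sequence.

(c) For every $\theta>0$ there is $c>0$ such that changing at most $cV$ spins changes $d$ by at most $\theta V$.

*Proof.* (a) Tile $\mathbb Z^2$ with independent blocks of law $\lambda$ and average over translations. The resulting measure has entropy density $\Psi/V+o(1)$. Its level per site and its type probabilities are those of $x$, up to $o(1)$. Entropy density is upper semicontinuous. Applying results 2 and 3 to a weak limit point of a sequence of counterexamples proves both claims.

(b) Pack the interior of the block with disjoint $n\times n$ squares $\Lambda$, with $n$ fixed. The terms of (3) with $i\in\Lambda$ are an average, over the spins outside $\Lambda$, of the same expression for the conditional law in $\Lambda$. For each of the finitely many boundary conditions, this expression is continuous on a fixed simplex and vanishes only at the Gibbs distribution. Hence the conditional laws approach the Gibbs distributions, on average over squares and outside spins. The chain rule gives
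$$H(\lambda)\ge\sum_\Lambda H(\xi_\Lambda\mid\xi_{\Lambda^c})\ge\ell^2\big[P(b)+bk(x)/V-e_n-o(1)\big],$$
where the boundary correction $e_n$ vanishes as $n\to\infty$. Now use $P(b)+bu\ge s(u)$.

(c) The two values of $H(\lambda)$ differ by at most the entropy of the pattern of changed spins in a random block. By subadditivity and concavity, this is at most $\ell^2$ times the binary entropy of the changed fraction. The level changes by at most $2cV$. ∎

## 3. The SAMC algorithm

The simulation starts from $S_0\equiv0$ and a configuration $x_0$ drawn uniformly from those with level in $W$. Write $k_t=k(x_t)$. Step $t$ works as follows.

1. Propose to flip a uniformly chosen spin.
2. Accept the move from level $k$ to $k'$ with probability $p_{kk'}=\min(1,e^{S(k)-S(k')})$, where $S=S_{t-1}$. Put $p_{kk'}=0$ for $k'\notin W$.
3. Obtain $S_t$ by adding $F_t$ to $S_{t-1}(k_t)$.

The run length $T$ and the deterministic sequence $F_1\ge\dots\ge F_T>0$ may depend on $V$. We call $\Gamma_t=\sum_{r\le t}F_r$ the *accumulated refinement* and assume, as $V\to\infty$,
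$$F_1\to0,\qquad F_1\ln(1/F_T)\to0,\qquad\ln(1/F_T)=o(V),\qquad\Gamma_T\le V^{O(1)}.\tag{4}$$
In particular $\ln T=o(V)$. These conditions admit a Wang-Landau stage whose constant $F$ vanishes arbitrarily slowly. They also admit SAMC with a reduced initial refinement, as introduced by Werlich et al. [16] (see Section 7.3).

Define $A(u_0)=\int_{u_0}^{1/2}[s(u)-s(u_0)]\,du$, and let $h(\gamma)\in[s(u_0),\ln2]$ solve
$$\int_{u_0}^{1/2}\big(s(u)-h\big)_+\,du=\min\{\gamma,A(u_0)\}.\tag{5}$$
For the full energy range, integration by parts and Onsager's solution give
$$A:=A(0)=\tfrac12\ln2-\tfrac12\int_0^\infty P'(b)^2\,db\approx0.22.$$

**Theorem.** Under (4),
$$\max_{t\le T}\ \max_{k\in W}\left|\frac{S_t(k)-S_t(k_{\min})}{V}-\Big(s(k/V)-h(\Gamma_t/V^2)\Big)_+\right|\to0$$
in probability. The same holds for the full range, $u_0=k_{\min}=0$, provided that $\limsup\Gamma_T/V^2<A$.

For the proof we introduce
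$$\delta_t(k)=S_t(k)-Vs(k/V),\qquad m_t=\min_k\delta_t(k),\qquad y_t=\delta_t(k_t),$$
$$d_t=d(x_t),\qquad\varphi_t=y_t+d_t=S_t(k_t)-\Psi(x_t).$$
Thus $\delta_t$ is a landscape which only rises, $y_t$ is the height of the walker, and $\varphi_t$ is its free energy. We will show that the walker stays within $o(V)$ of the bottom of the landscape.

Below, "w.h.p." means with probability tending to one. Error terms are uniform in times and levels, but may depend on fixed parameters. A time interval is *$\theta$-good* if $d_t\le\theta V$ throughout.

At most $e^{z+o(V)}$ configurations have $\Psi\le z$. A uniformly random configuration has level $V/2+o(V)$ w.h.p., and its level lies in $W$ with probability at least $\frac12-o(1)$. Hence w.h.p.
$$d_0=o(V),\qquad\varphi_0=m_0+o(V).\tag{6}$$

## 4. The walk in energy space

We first show that a walker close to local equilibrium cannot leave a slope behind. The proof uses standard properties of electrical networks [17].

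**Lemma 2.** There is $\zeta_*>0$ such that for every $\zeta\in(0,\zeta_*]$ there is $\theta(\zeta)>0$ with the following property. W.h.p., for all $\theta(\zeta)$-good intervals $[t_1,t_2]$, all $a\in W$ and all $z\ge\delta_{t_2}(a)$: if $\delta_{t_1}(i)\le z+\zeta|i-a|$ for all $i$ from $a$ to $k_{t_1}$, then
$$y_{t_2}\le z+\zeta|k_{t_2}-a|+o(V).$$

*Proof.* Given $S$, connect $k$ and $k+j$, for $j=1,2$, by the resistance
$$R_{k,k+j}=\frac{\exp[\max(S(k),S(k+j))-Vs(k/V)]}{\nu_j(k/V)}.$$
It lies within constant factors of $\max(e^{\delta(k)},e^{\delta(k+j)})$. By (1) and Lemma 1(a), a configuration with $d\le\theta V$ moves from $k$ to a neighbor $k'$ with probability
$$(1+O(\omega))\,e^{\delta(k)}/R_{kk'},\tag{7}$$
where $\omega$ is as small as we like if $\theta$ is small.

*Currents.* Let $I^l$ be the unit current from $l$ to $a$. It is at most one on every edge. Take $i\ge\max(a,l)+2$. The subnetwork on the levels $\ge i-1$ has no source and meets the rest only at $i-1$ and $i$. The current $I^l_{i-2,i}$ therefore passes from $i$ to $i-1$, either directly or through a parallel branch ending with the edge $(i+1,i-1)$. That branch has resistance at least
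$$\max\Big\{R_{i-1,i+1},\ \big(R_{i,i+1}^{-1}+R_{i,i+2}^{-1}\big)^{-1}\Big\}\ge cR_{i-1,i}.$$
Hence $|I^l_{i-1,i}|\le|I^l_{i-2,i}|$ and $|I^l_{i-1,i+1}|\le q|I^l_{i-2,i}|$, with $q<1$ independent of $S$. The same holds on the other side. So $I^l$ is $O(q^n)$ at distance $n$ from the interval between $a$ and $l$.

Choose $\zeta_*$ with $qe^{\zeta_*}<1$. Ground $a$ and inject the current $w(l)=e^{-\zeta|l-a|}$ at every $l\ne a$. Let $f(k,S)\ge0$ be the voltage and $J=\sum_lw(l)I^l$ the current. Summing geometric series gives
$$|J_{kk'}|\le C_\zeta w(k).\tag{8}$$

*Drift.* Let the walker be at $k\neq a$. By (7), (8) and Kirchhoff's law, a move changes $f$ on average by
$$-(1+O(C_\zeta\omega))\,w(k)e^{\delta(k)}\le-\tfrac12w(k)e^{\delta(k)}$$
if $\theta$ is small. At $k=a$ the mean change is $O(e^{\delta(a)})$.

A refinement at $k$ raises the at most four adjacent resistances by $O(F_1e^{\delta(k)})$. Differentiating the network equations gives $\partial f(k)/\partial R_e=J_eI^k_e$. The refinement therefore raises $f(k)$ by $O(C_\zeta F_1w(k)e^{\delta(k)})$. Since $F_1\to0$, the drift of the next move compensates for this when $k\ne a$. As long as $d_t\le\theta V$ and $\delta_t(a)\le z$, we obtain
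$$\mathbb E[f(k_{t+1},S_t)\mid\text{past}]\le f(k_t,S_{t-1})+O(e^z).$$

*Conclusion.* Summing $R|J|$ along the levels from $a$ to $k_{t_1}$ bounds the initial voltage by $O(Ve^z)$. For $k\ne a$, Kirchhoff's law and $f\ge0$ give $f(k)\ge cw(k)e^{\delta(k)}$. For fixed $t_1,t_2,a,z$, the expectation of $e^{y_{t_2}-\zeta|k_{t_2}-a|}$ on the event that the hypotheses hold is thus $O((V+T)e^z)$.

It suffices to consider integers $z\in[-V,T]$. Markov's inequality and a union bound prove the claim with an error $O(\ln(VT))=o(V)$. ∎

**Lemma 3.** On the event of Lemma 2, let $[t_1,t_2]$ be $\theta(\zeta)$-good, let $m\ge\delta_{t_2}(a)$, and put
$$U(k)=\max\{\delta_0(k),\,m+\zeta|k-a|\}.\tag{9}$$
If $\delta_{t_1}\le U+\Delta$ with $\Delta\ge0$, then $\delta_{t_2}\le U+\Delta+o(V)$.

*Proof.* Let $k$ be visited at a time $t\in(t_1,t_2]$, and put $m'=U(k)-\zeta|k-a|\ge m$. Since $\delta_0$ is convex, the set $\{i:\delta_0(i)\le m'+\zeta|i-a|\}$ is an interval. It contains $a$ and $k$. At the first time $r\ge t_1$ at which the walker is in this interval, $\delta_r(i)\le m'+\Delta+1+\zeta|i-a|$ holds on all of it. Lemma 2 on $[r,t]$ gives $\delta_t(k)\le U(k)+\Delta+o(V)$. Levels that are not visited do not change. ∎

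Fix $\theta_*\le\theta(\zeta_*)$ and $\nu_*>0$ such that $d\le\theta_*V$ implies $n_j\ge2\nu_*$ for all $j$. Let $\tau$ be the first time with $d_t>\theta_*V$, and put $\tau=T+1$ if there is none. We work with times $t<\tau$ and show in Section 7.1 that $\tau=T+1$ w.h.p.

Lemma 3 on $[0,t]$ with $m=\delta_t(a)$ yields
$$|S_t(k)-S_t(a)|\le C|k-a|+o(V)\qquad(t<\tau,\ k,a\in W).\tag{10}$$
Since $S_{t_2}-S_{t_1}$ is nonnegative and sums to $\Gamma_{t_2}-\Gamma_{t_1}$, this has four consequences before $\tau$.

- **(P1)** In one step, $y_t$ and $\varphi_t$ change by $o(V)$. Here Lemma 1(c) is also used.
- **(P2)** For every $\theta>0$ there is $c>0$ such that $\Gamma_{t_2}-\Gamma_{t_1}\le cV^2$ implies $S_{t_2}-S_{t_1}\le\theta V$ at all levels.
- **(P3)** While a refinement $O(V^2)$ accumulates, $\varphi_t$ stays in an interval of length $O(V)$.
- **(P4)** There is $C_1$ such that $\Gamma_{t_2}-\Gamma_{t_1}\ge C_1V^2$ implies $m_{t_2}\ge\max_k\delta_{t_1}(k)$.

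## 5. Roughness of the estimator

The error term in (10) still allows steep steps between neighboring levels, which could trap the walker. To measure them, let $\chi$ be the odd function given by $\chi(z)=\min\{1,(z-K)_+\}$ for $z\ge0$. Sum over unordered pairs of neighbors to define
$$Q_t=\sum_{k\sim k'}\int_0^{|S_t(k)-S_t(k')|}\chi(z)\,dz.$$

**Lemma 4.** If the constant $K$ is large enough, then w.h.p. $\max_{t<\tau}Q_t/F_T=o(V)$.

*Proof.* For a set $B\subset W$ and integers $z_a\ge0$, $a\in B$, put
$$Z=\sum_{a\in B}\ \sum_{1\le t<\tau}F_t\,\mathbf 1\{k_t\sim a,\ S_t(a)\le z_a<S_t(k_t)\}.$$
We first show that, with constants independent of $K$,
$$\mathbb E\,e^{cZ/F_1}\le e^{C|B|/F_1}.\tag{11}$$

*A test function.* Choose $\rho<1$ with $\rho^{-2}-1\le\nu_*/2$. Let $\mathcal C_a$ be the component of $a$ in $\{i:S(i)\le z_a\}$ under the neighbor relation. It is empty if $S(a)>z_a$. For a walker at $k$, put $Y^a=0$ if $\mathcal C_a$ is empty or contains $k$. Otherwise put $Y^a=\rho^{|\bar k-a|}$, where $\bar k$ is the point nearest to $k$ in the interval spanned by $\mathcal C_a$. For nonempty $\mathcal C_a$, a move has one of three effects.

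- If $k\notin\mathcal C_a$ has a neighbor in $\mathcal C_a$, the walker enters $\mathcal C_a$ with probability at least $\nu_*$. Other moves multiply $Y^a$ by at most $\rho^{-2}$. The mean change is at most $-\nu_*Y^a/2$.
- If $k\notin\mathcal C_a$ has no such neighbor, $Y^a$ does not change.
- If $k\in\mathcal C_a$, the mean change is at most $\rho^{|k-a|-2}e^{S(k)-z_a}$.

Let $X_t^-$ be the sum of the $Y^a$ in the first case, and $X_t^+$ the sum of the bounds in the third case. Let $\Delta_t$ be the change of $Y=\sum_aY^a$ in the move following time $t$.

Each $Y^a$ changes by $O(\rho^{|k_t-a|})$. Hence $|\Delta_t|\le C$, and the conditional second moment of $\Delta_t$ is at most $C(X_t^-+X_t^+)$. Put $\kappa_t=\kappa F_t/F_1$ with a small constant $\kappa$. The inequality $e^z\le1+z+z^2$ for $|z|\le1$ gives
$$\mathbb E\exp\sum_{1\le t<\tau}\kappa_t\Big(\Delta_t+\tfrac{\nu_*}4X_t^--2X_t^+\Big)\le1.$$

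We bound the three sums. A refinement at $k$ changes $Y^a$ only when $S(k)$ passes $z_a$. This happens at most once for each pair $(k,a)$ and raises $Y^a$ by at most $\rho^{|k-a|-2}$. Since $\kappa_t$ is nonincreasing and $0\le Y\le|B|$, summation by parts gives $\sum\kappa_t\Delta_t\ge-C|B|$.

Every visit to $k$ raises $S(k)$ by $F_t$. The sum of $F_te^{S_t(k)-z_a}$ over the visits with $S_t(k)\le z_a$ is therefore at most $e\int_{-\infty}^{z_a}e^{z-z_a}dz=e$. So $\sum F_tX_t^+\le C|B|$. Finally, $\sum F_tX_t^-\ge\rho^2Z$. This proves (11).

*A union bound.* At a time $t<\tau$, let $B$ be the set of levels whose highest neighbor exceeds them in $S_t$ by more than $K$. If $B$ is empty, then $Q_t=0$. Otherwise let $G$ be the sum of these height differences, rounded up, and put $z_a=\lceil S_t(a)\rceil$. Then
$$Q_t\le4G,\qquad|B|\le G/K,\qquad Z\ge G-1-|B|.$$
For large $K$ and fixed $B$, $(z_a)$ and $G$, the last inequality has probability at most $e^{-cG/(2F_1)}$ by (11).

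The sequence $(z_a)$ starts below $\Gamma_T+1$ and has total variation at most $KV+3G$. Encode it by its first value and its increments. For given $G$, the number of choices for $B$ and $(z_a)$ is then at most
$$\sum_{n\le G}\binom Vn(\Gamma_T+2)\,2^n\binom{\lceil KV\rceil+4G}{n}\le\exp\big[C_KG\ln(2+V/G)\big].$$
Fix $\eta>0$. For $G\ge\eta F_TV$, assumption (4) gives $\ln(2+V/G)=o(1/F_1)$. The probability that any such $G$ occurs is at most $\sum_{G\ge1}e^{-cG/(4F_1)}\to0$. ∎

From now on $K$ is fixed as in Lemma 4, with $K\ge\ln(6/\nu_*)$.

## 6. Relaxation of the spins

The next lemma is a pathwise version of Holley's free-energy argument [18]. Its proof uses an eigenvalue bound of the kind familiar from hydrodynamic limits [19].

**Lemma 5.** For every $\theta>0$ there is $c>0$ such that w.h.p.
$$\varphi_{t_2}\le\varphi_{t_1}-c(t_2-t_1)+o(V)$$
for all intervals $[t_1,t_2]\subset[0,\tau)$ on which $d_t\ge\theta V$.

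*Proof.* Consider a state with $\theta V\le d\le\theta_*V$, and put
$$\hat n_j=\sum\nolimits^{(j)}\lambda(\xi)=n_j+o(1),\qquad\alpha_j=\sum\nolimits^{(j)}\sqrt{\lambda(\xi)\lambda(\xi^i)}=\alpha_{-j}.$$

*A symmetric kernel.* A flip which turns $\xi$ into $\xi^i$ multiplies $e^{-\Psi}$ by $(M_{\xi^i}+1)/M_\xi$. Therefore
$$\frac1V\sum_{i\text{ of type }j}e^{-[\Psi(x^i)-\Psi(x)]/2}=\alpha_j+o(1).$$
Indeed, each position in the block contributes $O(\ell^{-2})$ by the Cauchy-Schwarz inequality, so the $O(\ell)$ boundary positions are negligible. So are the sites outside the blocks. The "$+1$" is negligible because $2^{\ell^2}=o(M)$.

Since $p_{kk'}e^{[S(k')-S(k)]/2}=\sqrt{p_{kk'}p_{k'k}}$, the conditional expectation of $e^{(\varphi_{t+1}-\varphi_t)/2}\mathbf 1\{k_{t+1}=k'\}$ is $\mathcal M(k_t,k')+o(1)$, where
$$\mathcal M(k,k')=\sqrt{p_{kk'}p_{k'k}}\,\alpha_{k'-k}+\mathbf 1\{k=k'\}\Big(1-\sum_j\hat n_jp_{k,k+j}\Big).$$
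This matrix is symmetric with nonnegative entries. Expanding squares shows that
$$\langle\psi,(1-\mathcal M)\psi\rangle=\tfrac12\sum_{k,\,k+j\in W}D_{k,j},$$
$$D_{k,j}=\sum\nolimits^{(j)}\Big(\sqrt{\lambda(\xi)p_{k,k+j}}\,\psi(k)-\sqrt{\lambda(\xi^i)p_{k+j,k}}\,\psi(k+j)\Big)^2.$$

*An eigenvalue bound.* Put $v(k)=1+2\sum_{k'\sim k}\chi(S(k)-S(k'))$. We claim that there is $c=c(\theta)>0$ with
$$c\sum_kv(k)\psi(k)^2\le\langle\psi,(1-\mathcal M)\psi\rangle\qquad\text{for all }\psi\ge0.\tag{12}$$
Call $k$ *smooth* if $|S(k)-S(k')|\le K+1$ for all its neighbors. Any other level has a neighbor with $|\chi|=1$. Hence
$$\sum_kv\psi^2\le\sum_{k\text{ smooth}}\psi(k)^2+\sum_{\substack{k\sim k'\\S(k)>S(k')+K}}\chi\big(S(k)-S(k')\big)\big[3\psi(k)^2-\psi(k')^2\big].$$
For a pair in the second sum, the triangle inequality gives $\sqrt{\nu_*}\,\psi(k)\le\sqrt{D_{k,k'-k}}+e^{-K/2}\psi(k')$. By the choice of $K$, the bracket is at most $6D_{k,k'-k}/\nu_*$.

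For smooth $k$ we show
$$\psi(k)^2\le C(D_{k,0}+D_{k,1}+D_{k,2}+D_{k+1,1}),\tag{13}$$
using the mirror image at the upper end of $W$. If (13) fails, there is a sequence with $V\to\infty$ and $\psi(k)=1$ along which these four terms vanish. The acceptance probabilities among $k,k+1,k+2$ are bounded below, and $\nu_*\le\hat n_j\le1$. Thus $\psi(k+1)$ and $\psi(k+2)$ stay bounded away from zero and infinity. Put $\varrho_{ll'}=e^{[S(l')-S(l)]/2}\psi(l')/\psi(l)$. For each of the four terms $D_{l,j}$ we get
$$\sum\nolimits^{(j)}\Big(\sqrt{\lambda(\xi)}-\varrho_{l,l+j}\sqrt{\lambda(\xi^i)}\Big)^2\to0.$$
In particular, $\varrho_{k,k+1}$ and $\varrho_{k+1,k+2}$ both equal $\sqrt{\hat n_1/\hat n_{-1}}+o(1)$. Along a subsequence they tend to a common limit $e^{b/2}$, and their product $\varrho_{k,k+2}$ tends to $e^b$. This is (3), with negative types following by exchanging $\xi$ and $\xi^i$. Lemma 1(b) then contradicts $d\ge\theta V$. This proves (13), and hence (12).

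*Iteration.* By (12) and $1-cv\le e^{-cv}$, the matrix $e^{cv/2}\mathcal Me^{cv/2}$ has norm at most one. During a fixed number $N$ of steps, $S$, $v$, $\hat n_j$ and $\alpha_j$ change by $o(1)$, and at most $4N+1$ levels can be reached. Write $v_r$ for $v(k_r)$ formed with $S_r$. Then
$$\mathbb E\Big[\exp\Big(\frac{\varphi_{t+N}-\varphi_t}2+c\sum_{r=t}^{t+N-1}v_r\Big)\,\Big|\,\text{past}\Big]\le\big((e^{cv}\mathcal M)^N\mathbf 1\big)(k_t)+o(1)\le C\sqrt N.$$
Fix $N$ such that $C\sqrt N\le e^{cN/4}$. Iterate this bound, and apply Markov's inequality and a union bound over $t_1,t_2$. An incomplete last block is covered by (P1). W.h.p., all intervals in the statement satisfy
$$\frac{\varphi_{t_2}-\varphi_{t_1}}2+c\sum_{r=t_1}^{t_2-1}v_r\le\frac c4(t_2-t_1)+o(V).$$

Since $Q$ is a convex function of $S$, we have $v_r\ge1+2(Q_r-Q_{r-1})/F_r$ for $r\ge1$, while $v_0=1$. Summation by parts and Lemma 4 give
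$$\sum_{r=t_1}^{t_2-1} v_r\ge t_2-t_1-2\max_{r<\tau} Q_r/F_T=t_2-t_1-o(V).$$
The lemma follows. ∎

Each departure from local equilibrium therefore costs free energy. We now show that the walker can regain it only through a macroscopic amount of refinement.

**Lemma 6.** For every $\eta>0$ there is $c>0$ such that w.h.p. $\varphi_{t_2}\le\varphi_{t_1}+\eta V$ whenever $t_1\le t_2<\tau$ and $\Gamma_{t_2}-\Gamma_{t_1}\le cV^2$.

*Proof.* Put $\zeta=\min(\zeta_*,\eta/8)$, and choose $\theta\le\theta(\zeta)$ such that $n=\eta/\theta$ is an integer. By (P2), choose $c$ such that no level rises by more than $\theta V/10$. Suppose that $\varphi$ rises by more than $\eta V$, and put $z_i=\varphi_{t_1}+i\theta V$ for $1\le i\le n$.

Fix $i$, and let $r''$ be the first time after $t_1$ with $\varphi\ge z_i$. By Lemma 5 and (P1), there is a last time $r'\in[t_1,r'']$ with $d<\theta V/10$, and $\varphi_{r'}\ge z_i-o(V)$. Thus $y_{r'}\ge z_i-\theta V/10-o(V)$.

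Let $r$ be the last time in $[t_1,r']$ with $y\le z_i-\theta V/2$. It exists because $y_{t_1}\le\varphi_{t_1}+o(V)$. On $[r,r']$,
$$z_i-\theta V/2-o(V)\le y\le\varphi+o(V)\le z_i+o(V),$$
so this interval is $\theta$-good. Lemma 2 with $a=k_r$ and $z=z_i-0.4\,\theta V$ gives $\zeta|k_{r'}-k_r|\ge\theta V/4$.

The walker therefore visits at least $\theta V/(8\zeta)$ levels during $[r,r']$. At each of them, $\delta_{t_1}$ lies in $[z_i-0.7\,\theta V,\ z_i+0.1\,\theta V]$. These ranges are disjoint for different $i$. Hence $W$ contains at least $\eta V/(8\zeta)\ge V$ levels, a contradiction. ∎

**Lemma 7.** Fix $\theta>0$. W.h.p., in every interval before $\tau$ with accumulated refinement at most $(C_1+1)V^2$, the times with $d_t>\theta V$ are covered by $O(1)$ intervals of $O(V)$ steps each.

*Proof.* Call a maximal interval in $[0,\tau)$ on which $d_t\ge\theta V/2$ an *episode* if it contains a time with $d_t>\theta V$. By (6) and Lemma 1(c), an episode lasts at least $c'V$ steps, where $c'=c'(\theta)>0$. By Lemma 5, $\varphi$ drops during it by at least $2\eta V$, for some $\eta=\eta(\theta)>0$.

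Take $c$ from Lemma 6, and split the given interval into $O(1)$ pieces with refinement at most $cV^2$. Within a piece, $\varphi$ rises by at most $\eta V$ between consecutive episodes. By (P3), a piece therefore meets only $O(1)$ episodes. By Lemma 5 and (P3), each of them spends $O(V)$ steps in the piece. ∎

## 7. Convergence of SAMC for the Ising model

### 7.1. Proof of the theorem

Fix $0<\zeta<\min(\zeta_*,\theta_*/4)$ and put $\theta=\min(\zeta,\theta(\zeta))$. We use the preceding lemmas for finitely many parameter values, so their events hold together w.h.p.

*The landscape.* Let $t<\tau$, and define $U$ by (9) with $m=m_t$ and a minimizer $a$ of $\delta_t$. If $\Gamma_t\le C_1V^2$, put $t_1=0$. Otherwise let $t_1$ be the last time with $\Gamma_t-\Gamma_{t_1}\ge C_1V^2$. Then $\delta_{t_1}\le U$, in the second case by (P4).

By Lemma 7, $[t_1,t]$ consists of $O(1)$ intervals which are $\theta$-good and $O(V)$ further steps. On each good interval, Lemma 3 preserves the bound up to $o(V)$. The further steps add at most $O(VF_1)=o(V)$ to any level. Consequently
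$$\max(\delta_0,m_t)\le\delta_t\le\max(\delta_0,m_t+\zeta V)+o(V),\tag{14}$$
where the lower bound holds by definition.

*The walker.* We claim that
$$\varphi_t\le m_t+3\zeta V+o(V).\tag{15}$$
Take $c\le C_1$ from Lemma 6 with $\eta=\zeta$. If $\Gamma_t\le cV^2$, the claim follows from that lemma and (6).

Otherwise consider an interval ending at $t$ with refinement between $cV^2/2$ and $cV^2$. By (14), the levels with $\delta_0>m_t+\zeta V$ receive only $o(V^2)$ of it. By Lemma 7, the times with $d>\theta V$ contribute only $o(V)$. The interval thus contains a time $r$ with $d_r\le\zeta V$ and $y_r\le\delta_t(k_r)\le m_t+\zeta V+o(V)$. Lemma 6 on $[r,t]$ gives (15).

Since $y_t\ge m_t$, it follows that $d_t\le\frac34\theta_*V+o(V)$ for all $t<\tau$. One step changes $d$ by $o(V)$, so $\tau=T+1$.

*The limit.* Since $\zeta$ is arbitrary, (14) and (15) give, w.h.p. and uniformly for $t\le T$,
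$$S_t(k)=\big(Vs(k/V)+m_t\big)_++o(V),\qquad s(k_t/V)\ge-m_t/V-o(1).\tag{16}$$
Summing the first relation over $k$ shows that $\max\{-m_t/V,s(u_0)\}$ solves (5) with $\gamma=\Gamma_t/V^2$, up to $o(1)$. The function $h$ is uniformly continuous, so this maximum equals $h(\Gamma_t/V^2)+o(1)$. Subtracting $S_t(k_{\min})$ in (16) proves the theorem for $u_0>0$.

For the full range choose $u_0>0$ with $A(u_0)>\limsup\Gamma_T/V^2$. By the second relation in (16), the walker in this window w.h.p. never comes within distance two of its lower end. The restricted and the full simulation can therefore be coupled to agree up to time $T$ w.h.p. ∎

### 7.2. The deviation from the exact solution

For the full range, Ref. [4] normalizes the estimator at the ground state and measures
$$\langle\epsilon(t)\rangle_E=\frac1{N_E-1}\sum_k\left|\frac{S_t(k)-S_t(0)+\ln2-\ln g(k)}{\ln g(k)}\right|.$$
Let $t_\epsilon$ be the first time at which this deviation is at most $\epsilon$.

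**Corollary 1.** Under the assumptions of the theorem for the full range,
$$\max_{t\le T}\big|\langle\epsilon(t)\rangle_E-\Phi(\Gamma_t/V^2)\big|\to0$$
in probability, where
$$\Phi(\gamma)=2\int_0^{1/2}\min\Big\{1,\frac{h(\gamma)}{s(u)}\Big\}\,du.\tag{17}$$
For $\epsilon\in(0,1)$ put $\gamma_\epsilon=\Phi^{-1}(\epsilon)$. If $\liminf\Gamma_T/V^2>\gamma_\epsilon$, then $\Gamma_{t_\epsilon}/V^2\to\gamma_\epsilon$ in probability. Moreover, $\gamma_\epsilon\uparrow A$ as $\epsilon\downarrow0$.

*Proof.* Take $u_0$ as in the coupling above. For $k\ge u_0V$, insert the theorem and (2). The lower levels are unvisited, so their terms are $1-\ln2/\ln g(k)\in[0,1]$. These tend to one when $k/V$ has a positive limit. The Riemann sum gives (17). Finally, $\Phi$ is continuous and decreases strictly from $\Phi(0)=1$ to $\Phi(A)=0$. ∎

The error curves of all schedules satisfying (4) thus collapse onto one function of $\Gamma_t/V^2$.

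**Corollary 2.** For every $\epsilon\in(0,\frac12]$ there is $F(\epsilon)>0$ with the following property. For any constant refinement $F\le F(\epsilon)$, independent of $V$, we have $t_\epsilon\le AV^2/F$ with probability at least $1-\epsilon$ for all large $V$. No schedule with $F_t\le1$ achieves $t_\epsilon=o(V^2)$.

*Proof.* If the first claim failed, we could choose counterexamples with $F\to0$ and $V$ growing fast enough for (4) to hold. This contradicts Corollary 1, because $\gamma_\epsilon<A$.

The second claim is the area bound of Ref. [7]. Since $\ln g\le V\ln2$, a deviation of at most $\epsilon$ requires
$$\Gamma_t\ge\sum_k[S_t(k)-S_t(0)]\ge\big(A-\tfrac12\epsilon\ln2-o(1)\big)V^2.\tag{18}$$
Here $A>\frac14\ln2$ by the strict concavity of $s$. ∎

### 7.3. The choice of $t_0$

Consider SAMC with $F_t=\min(F_{\max},t_0/t)$. Assume that
$$F_{\max}\to0,\qquad\ln(1/F_{\max})=o(V),\qquad t_0/(V+F_{\max}V^2)\to\infty.$$
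Up to the time $t_0/F_{\max}$ we have $\Gamma_t=F_{\max}t$. Afterwards $\Gamma_t=t_0[1+\ln(F_{\max}t/t_0)]+O(1)$. For $\Gamma_T=O(V^2)$ this gives $\ln(F_{\max}/F_T)=O(V^2/t_0)$, so (4) holds. Corollary 1 yields, with $o(1)$ understood in probability,
$$t_\epsilon=\begin{cases}\dfrac{t_0}{F_{\max}}\exp\Big[(\gamma_\epsilon+o(1))\dfrac{V^2}{t_0}-1\Big],&t_0\le\gamma_\epsilon V^2,\\[3mm](\gamma_\epsilon+o(1))\dfrac{V^2}{F_{\max}},&t_0\ge\gamma_\epsilon V^2.\end{cases}\tag{19}$$

For given $F_{\max}$, the choice $t_0=AV^2\approx0.22\,L^4$ therefore minimizes $t_\epsilon$ to leading order for every fixed $\epsilon$.

The border of polynomial runtime lies at $t_0$ of order $V^2/\ln V$. For $t_0=\alpha V^2/\ln V$ and $F_{\max}=(\ln V)^{-2}$, Eq. (19) gives
$$t_\epsilon=V^{2+\gamma_\epsilon/\alpha+o(1)}.$$
For $t_0=o(V^2/\ln V)$ and $\epsilon\le\frac12$, the bound (18) excludes polynomial runtime for every $F_{\max}\le1$. This includes the choice $t_0\propto N_E$ tested in Ref. [4].

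### 7.4. The first stage of the $1/t$-WL algorithm

The $1/t$-WL algorithm keeps $F$ constant until every level has been visited. Consider a window with $u_0>0$, and let $F\to0$ with $\ln(1/F)=o(V)$.

By (16), the walker stays away from $k_{\min}$ while $\Gamma_t/V^2$ is below $A(u_0)$ by a fixed margin. Once it exceeds $A(u_0)$ by a fixed margin, all $S_t(k)$ are positive. The criterion is therefore first met after
$$(A(u_0)+o(1))\,V^2/F$$
steps, in probability. By the theorem, this is to leading order the moment at which the entropy per spin becomes correct on the whole window. For small $F$, this explains the self-tuning reported in Ref. [4].

## 8. Conclusion

For small refinement parameters, the transient of SAMC and Wang-Landau simulations of the two-dimensional Ising model has a deterministic limit, fixed by Onsager's entropy and the accumulated refinement. The observed sensitivity to $t_0$ takes the asymptotically exact form (19), and the known lower bound on the runtime is attained as $\epsilon\downarrow0$. A fixed accuracy costs $\Theta(V^2)$ attempted flips. Critical slowing down does not enter at this order, because the entropy per spin requires only local equilibrium.

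The result has three limitations. First, it controls errors of order $V$ in $\ln g$ and does not address the later $t^{-1/2}$ regime. Second, it assumes a random start and small $F_1$, so for the original choice $F_1=1$ only the lower bound (18) applies. Third, on the full energy range it stops just before the walker reaches the ground state, although every fixed value of $\langle\epsilon\rangle_E$ is attained within that time.
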